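\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}
\def\Rmax{{\mathbb R}_{\max}}
\def\digr{{\mathcal G}}
\def\crit{{\mathcal G}^c}
\def\cZ{{\mathcal Z}}
\def\cT{{\mathcal T}}
\def\wiel{\operatorname{Wi}}
\def\DM{\operatorname{DM}}
\def\sch{\operatorname{Sch}}
\def\kim{\operatorname{Kim}}
\def\lv{\operatorname{lv}}
\def\nacht{\mathrm{N}}
\def\harg{\mathrm{HA}}
\def\ct{\mathrm{CT}}

\begin{document}

\begin{frontmatter}
\title{Sharp bounds on the weak CSR threshold of a tropical matrix in terms of its tropical rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The powers of an irreducible tropical matrix admit a weak CSR expansion from some exponent $T_1$ on. For the Nachtigall scheme, Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev bounded $T_1$ by the numbers of Schwarz and Kim evaluated at the factor rank, plus one. We replace the factor rank by the tropical rank $r$, which is never larger and can stay bounded while the factor rank grows. We also cover the Hartmann-Arguelles scheme. The additive constant becomes $2$, or $\gamma+1$ when the cyclicity $\gamma$ divides $r+1$, and the resulting bounds are attained.

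For the Cycle Threshold scheme we prove the bounds of Schwarz and Kim in terms of the dimension, and we show that no bound in terms of either rank exists.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\Rmax={\mathbb R}\cup\{-\infty\}$ be the tropical semiring, with $a\oplus b=\max(a,b)$ and $a\otimes b=a+b$. All matrix products in this paper are tropical. Cohen et al.~\cite{CDQV} proved that the powers of an irreducible $A\in\Rmax^{d\times d}$, normalized by the maximum cycle mean $\lambda(A)$, become periodic after a finite \emph{transient} $T(A)$.

Merlet, Nowak and Sergeev~\cite{wCSR} unified the estimates of $T(A)$, among them those of Hartmann and Arguelles~\cite{HA}, by means of the \emph{weak CSR expansion}
\begin{equation}\label{e:weak}
A^t=\big(\lambda(A)^{\otimes t}\otimes CS^tR\big)\oplus B^t .
\end{equation}
Here $CS^tR$ is periodic in $t$, and $B$ arises from $A$ by erasing certain rows and columns. Let $T_1(A,B)$ be the least exponent from which~\eqref{e:weak} holds, and $T_2(A,B)$ the least exponent from which its first term dominates the second. Then $T(A)\le\max(T_1,T_2)$. Three choices of $B$ are in use, known as the Nachtigall, Hartmann-Arguelles and Cycle Threshold schemes. We write $T_{1,\nacht}$, $T_{1,\harg}$ and $T_{1,\ct}$ for the corresponding values of $T_1$.

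The bounds on $T_1$ are modelled on those of Wielandt, Dulmage and Mendelsohn, Schwarz, and Kim for Boolean matrices~\cite{Wie,DM,Sch,Kim}. Put $\wiel(1)=0$, $\wiel(n)=(n-1)^2+1$ for $n>1$, $\DM(g,n)=g(n-2)+n$, and
\begin{align*}
\sch(\gamma,n)&=\gamma\wiel(\lfloor n/\gamma\rfloor)+(n\bmod\gamma),\\
\kim(\gamma,g,n)&=g(\lfloor n/\gamma\rfloor-2)+n .
\end{align*}
Let $\gamma$ be the cyclicity of the digraph of $A$, let $\hat g$ be the largest girth of a component of its critical graph, and set
\[
\beta(n)=\min\big(\sch(\gamma,n),\kim(\gamma,\hat g,n)\big).
\]
Kennedy-Cochran-Patrick, Merlet, Nowak and Sergeev~\cite{KMNS} showed that $T_{1,\nacht}$ and $T_{1,\harg}$ are at most $\beta(d)$. Extending~\cite{GKP,MNSS}, they also proved
\begin{equation}\label{e:old}
T_{1,\nacht}(A)\le\beta(f)+1,
\end{equation}
where the \emph{factor rank} $f$ is the least inner dimension of a factorization $A=UL$. Their method gave no rank bound for the other two schemes, and for $T_{1,\ct}$ it gave only $\gamma(\lfloor d/\gamma\rfloor-1)^2+d+\gamma$.

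We work instead with the \emph{tropical rank} $r$. This is the largest order of a square submatrix that is \emph{nonsingular}, meaning that the greatest weight of a permutation in it is finite and attained only once. It is the smallest of the usual notions of rank~\cite{DSS,AGG}, and $f$ is not bounded by any function of $r$. For instance, the matrix with $-\infty$ on the diagonal and $0$ elsewhere has $r=2$ and $f\ge\log_2d$. Our main result (Theorems~\ref{th:N} and~\ref{th:HA}) is
\begin{equation}\label{e:main}
T_{1,\nacht}(A),\ T_{1,\harg}(A)\ \le\ \Theta:=\beta(r)+\kappa,\qquad
\kappa=\begin{cases}\gamma+1&\text{if }\gamma\mid r+1,\\ 2&\text{otherwise.}\end{cases}
\end{equation}
For $\gamma=1$ this gives the bounds $\wiel(r)+2$ and $\DM(\hat g,r)+2$. Equality occurs in~\eqref{e:main} for every $\gamma$ and every $r\ge2\gamma$ (Theorem~\ref{th:sharp}). Since $\Theta\le\beta(r+1)+1$, inequality~\eqref{e:main} implies~\eqref{e:old} whenever $r<f$. When $r=f$, the bound~\eqref{e:old} is smaller by $\kappa-1$, but it is false for the Hartmann-Arguelles scheme (Example~\ref{ex:HA}).

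For the third scheme we prove $T_{1,\ct}(A)\le\beta(d)$ in Theorem~\ref{th:CT}, and we show that $T_{1,\ct}$ is unbounded on matrices of factor rank two. Theorem~\ref{th:T2} bounds $T_2$, and hence $T(A)$, without reference to the dimension.

The proof of~\eqref{e:old} passes to the smaller matrix $LU$, and small tropical rank supplies no such matrix. Instead, we use singular submatrices to find shortcuts in a walk, and we count the residues that these shortcuts produce (Section~\ref{s:short}). Zero-sum arguments, and the insertion of heavy closed walks to reach the critical graph, come from~\cite{HA,wCSR}. Izhakian and Merlet~\cite{IM} earlier combined tropical singularity with CSR expansions in order to compare the ranks of powers. For primitive Boolean matrices, whose diameter is at most $r$, Shen's diameter bound~\cite{Shen} already gives $\DM(\hat g,r+1)$.

\section{Preliminaries}\label{s:prel}

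This section fixes the notation and collects the facts that we take from earlier work. Unless stated otherwise, $A$ is irreducible and $\lambda(A)$ is finite.

\subsection{Walks, CSR terms and the three schemes}

The digraph $\digr(A)$ has an arc $(i,j)$ of weight $a_{ij}$ whenever $a_{ij}\ne-\infty$. A walk $W$ has length $l(W)$ and weight $p(W)$, and $(A^t)_{ij}$ is the greatest weight of a walk of length $t$ from $i$ to $j$. Cycles and paths are elementary. The \emph{critical graph} $\crit(A)$ is the union of the cycles of mean $\lambda(A)$. A component always means a strongly connected component.

The thresholds $T_1$ and the tropical rank are unchanged by scalar multiples and diagonal similarities. By~\cite{SS} we may therefore assume that $\lambda(A)=0$ and that $A$ is \emph{max-balanced}: every arc is a lightest arc of some cycle. Then all entries are nonpositive, and the arcs of weight $0$ are exactly the critical arcs.

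In each component of $\crit(A)$ we fix a shortest cycle and call it \emph{selected}. An arc that joins two nodes of selected cycles, and is not an arc of one of them, has negative weight. Otherwise it would be critical and would create a shorter cycle in its component.

Let $\mathcal W_Z^t(i,j)$ be the set of walks from $i$ to $j$ that meet the cycle $Z$ and have length congruent to $t$ modulo $l(Z)$. We need only the following description of the CSR term \cite[Theorem~6.1 and Corollary~6.2]{wCSR}.

\begin{proposition}\label{p:csr}
The entry $(CS^tR)_{ij}$ is the greatest weight of a walk in $\bigcup_Z\mathcal W^t_Z(i,j)$, where $Z$ ranges over the selected cycles. It is at least the weight of every walk of length $t$ from $i$ to $j$ through a critical node.
\end{proposition}

Each scheme obtains $B$ by setting to $-\infty$ the rows and columns indexed by the nodes of a subgraph $\digr$. In the \emph{Nachtigall scheme}, $\digr=\crit(A)$.

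Let $\cT^{ha}(\mu)$ be the graph formed by the arcs of weight at least $\mu$, and $\cT^{ct}(\mu)$ the graph formed by the cycles of mean at least $\mu$. Both are unions of cycles. Let $\mu^{ha}$ be the largest $\mu$ for which some component of $\cT^{ha}(\mu)$ has no critical node, with $\mu^{ha}=-\infty$ if there is no such $\mu$. In the \emph{Hartmann-Arguelles scheme}, $\digr$ is the union $\digr^{ha}$ of those components of $\cT^{ha}(\mu^{ha})$ that contain critical nodes. The \emph{Cycle Threshold scheme} defines $\mu^{ct}$ and $\digr=\digr^{ct}$ from $\cT^{ct}$ in the same way.

The matrix $B^t$ accounts for the walks that avoid $\digr$. Thus~\eqref{e:weak} follows from two statements:
\begin{itemize}
\item[(L)] $A^t\ge CS^tR$;
\item[(U)] every walk of length $t$ from $i$ to $j$ that meets $\digr$ has weight at most $(CS^tR)_{ij}$.
\end{itemize}

We often use the \emph{zero-sum principle}: among any $h$ multiples of $\gamma$, some nonempty subfamily has its sum divisible by $\gamma h$.

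\subsection{Cyclic classes and tropical rank}

The nodes split into cyclic classes $N_c$, $c\in\Z_\gamma$, such that every arc goes from some $N_c$ to $N_{c+1}$. We say that such an arc has \emph{type} $c$. Let $r_c$ be the tropical rank of the block $A_c$ with rows $N_c$ and columns $N_{c+1}$. Then $r=\sum_cr_c$. Put $\rho=\min_cr_c$, and call $c$ \emph{minimal} if $r_c=\rho$.

The arcs of type $c$ on the selected cycles form the diagonal of a nonsingular submatrix of $A_c$. Hence the selected cycles have total length at most $\gamma\rho$. In particular, $\hat h:=\hat g/\gamma\le\rho$.

Let $e_i$ be the number of arcs before the first arc of minimal type in a long walk starting at $i$. Let $e'_j$ be the number of arcs after the last arc of minimal type in a long walk ending at $j$. Both are less than $\gamma$.

For $1\le h\le n$ put $\tau(h,n)=\min(\DM(h,n),\wiel(n))$. This equals $\DM(h,n)$ unless $h=n\ge3$. It is nondecreasing in $h$, and
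\begin{equation}\label{e:tau}
\tau(h,n+1)\ge\tau(h,n)+2,\qquad
\beta(n)=\gamma\tau(\hat h,\lfloor n/\gamma\rfloor)+(n\bmod\gamma).
\end{equation}

\begin{lemma}\label{l:arith}
Let $t\ge\Theta$ be congruent modulo $\gamma$ to the lengths of the walks from $i$ to $j$. Then, for $1\le h\le\hat h$,
\begin{equation}\label{e:local}
t\ge\gamma\tau(h,\rho)+e_i+e'_j+2 .
\end{equation}
\end{lemma}

\begin{proof}
We may take $h=\hat h$. Write $r=\gamma q+s$ with $0\le s<\gamma$. If $\rho<q$ or $s=\gamma-1$, then~\eqref{e:tau} gives $\Theta\ge\gamma\tau(h,\rho)+2\gamma$, which suffices.

Otherwise at most $s$ types are not minimal, and $s+2\le\gamma$. Put $t'=t-\gamma\tau(h,\rho)\ge s+2$. A walk of length $t'$ from $i$ ends in the class of $j$ and has at least two arcs of minimal type. Hence $t'\ge e_i+e'_j+2$.
\end{proof}

\section{Shortcuts and their residues}\label{s:short}

This section provides our substitute for cycle removal. Lemma~\ref{l:exchange} finds a shortcut among any sufficiently many arcs of a walk. Lemma~\ref{l:count} shows that many shortcuts change the length by many different residues.

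\subsection{An exchange lemma}

In this subsection $A$ need not be irreducible or max-balanced. We assume that it has the above block form for some $\gamma\ge1$, which is automatic for $\gamma=1$, and that no closed walk has positive weight. Let $\cZ$ be a possibly empty union of disjoint cycles, of total length $\gamma H$. Assume that its arcs have weight $0$ and that all other arcs between its nodes have negative weight. Fix a positive multiple $g$ of $\gamma$.

A \emph{bridge} is a nonempty walk of length congruent to $1$ modulo $g$ whose inner nodes all lie in $\cZ$. It is \emph{proper} if it has an inner node. For $\cZ=\emptyset$, the bridges are just the arcs.

In a walk $v_0\dots v_L$, \emph{position} $x$ refers to the arc $(v_{x-1},v_x)$. A pair of positions $x<y$ is a \emph{shortcut} if some bridge from $v_{x-1}$ to $v_y$ has weight at least $p(v_{x-1}\dots v_y)$. Substituting that bridge lowers the length by $y-x$ modulo $g$.

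\begin{lemma}\label{l:exchange}
Let $X$ be a set of more than $r_c-H$ positions of type $c$ in a walk. Then $X$ contains a shortcut, or a position whose arc is no heavier than some proper bridge with the same ends.
\end{lemma}

\begin{proof}
List the arcs at the positions of $X$ and the $H$ arcs of type $c$ in $\cZ$. Form the matrix whose $(\alpha,\alpha')$ entry is the entry of $A$ from the tail of $\alpha$ to the head of $\alpha'$. Either it has a repeated row or column, or it is a submatrix of $A_c$ of order greater than $r_c$. So it is singular. Its diagonal is finite, so some other permutation is at least as heavy as the identity. One nontrivial cycle of that permutation is then at least as heavy as the diagonal entries it replaces. By the assumption on $\cZ$, this cycle involves a nonempty set $X'\subseteq X$.

When the cycle passes through an arc $(z,z')$ of $\cZ$, it uses an arc into $z'$ and then an arc out of $z$. Join these by a walk from $z'$ to $z$ along $\cZ$ of length congruent to $-1$ modulo $g$. We obtain a cyclic permutation $\pi$ of $X'$ and bridges $D_x$ from $v_{x-1}$ to $v_{\pi(x)}$ with $\sum p(D_x)\ge\sum a_{v_{x-1}v_x}$.

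If $|X'|=1$, the bridge is proper and we are done. Otherwise, the numbers
\[
\Delta_x=p(v_0\dots v_{x-1})+p(D_x)-p(v_0\dots v_{\pi(x)})
\]
have a nonnegative sum. If $\pi(x)<x$, then $\Delta_x$ is the weight of a closed walk, so $\Delta_x\le0$. Hence $\Delta_x\ge0$ for some $x$ with $\pi(x)>x$, and this is a shortcut.
\end{proof}

\subsection{Counting residues}

Let $G$ be a graph on a finite set $X$ of integers. A \emph{chain} is a sequence of edges $x_1y_1,\dots,x_ny_n$ with $x_1<y_1<x_2<\dots<y_n$. Its \emph{span} is $\sum(y_k-x_k)\in\Z_g$. Let $\Sigma(G)$ be the set of spans of all chains, the empty one included. The shortcuts in a chain can be applied to a walk simultaneously.

We use Scherk's theorem~\cite{Scherk}: if finite subsets $F,F'$ of an abelian group both contain $0$, and $0+0$ is the only representation of $0$ in $F+F'$, then $|F+F'|\ge|F|+|F'|-1$.

\begin{lemma}\label{l:count}
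Let $\alpha\ge0$ be an integer. Suppose that every $\alpha+1$ vertices of $G$ contain an edge, and that no nonempty chain has span $0$. Then $|X|\le\alpha|\Sigma(G)|$.
\end{lemma}

\begin{proof}
For $\alpha=0$ the set $X$ is empty. For $\alpha=1$ the graph is complete, so its vertices are pairwise incongruent, and the edges at the least vertex have $|X|-1$ distinct nonzero spans.

Let $\alpha\ge2$, take a counterexample with $|X|$ minimal, and put $k=|\Sigma(G)|$. The hypotheses pass to induced subgraphs, so $X=\{x_1<\dots<x_{k\alpha+1}\}$. Since $G$ has an edge, $k\ge2$. Let $\Sigma_n$ be the set of spans of chains on $x_1,\dots,x_n$. An edge $x_ax_b$ with $a<b$ and span $\delta$ gives
\begin{equation}\label{e:incl}
\Sigma_{a-1}+\delta\subseteq\Sigma_b\setminus\{0\}.
\end{equation}

\emph{Step 1: the growth of $\Sigma_n$.} By minimality, $|\Sigma_{m\alpha+1}|\ge m+1$ for $0\le m<k$. Likewise, for $1\le m\le k$ the last $(k-m)\alpha+1$ vertices give at least $k-m+1$ spans, so Scherk's theorem yields $|\Sigma_{m\alpha}|\le m$. Thus $\Sigma_n$ grows exactly at the $k-1$ vertices $x_{m\alpha+1}$ with $1\le m<k$, by one element each time. Call these vertices \emph{steps}, and let $\{0\}=F_0\subset\dots\subset F_{k-1}$ be the values of $\Sigma_n$.

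\emph{Step 2: the $F_m$ are progressions.} For $1\le m<k$, the vertices $x_{(m-1)\alpha+2},\dots,x_{m\alpha+2}$ contain an edge, say of span $\delta_m$. By~\eqref{e:incl} and counting, $F_{m-1}+\delta_m=F_m\setminus\{0\}$.

Put $\delta=\delta_1$, so that $F_1=\{0,\delta\}$. Suppose that $m\ge2$ and $F_{m-1}=\{0,\delta,\dots,(m-1)\delta\}$. The translate $F_{m-1}+\delta_m$ contains $\delta$, so it consists of $m$ consecutive multiples of $\delta$. It omits $0$, so it starts at $\delta$. By induction, $F_m=\{0,\delta,\dots,m\delta\}$ for all $m<k$. In particular, the order $o$ of $\delta$ is at least $k$.

\emph{Step 3: a proper colouring with $k$ colours.} Write each $x\in X$, modulo $g$, as a fixed representative of its coset of $\langle\delta\rangle$ plus $\xi(x)\delta$, where $\xi(x)\in\Z_o$. Let $J(x)$ be the number of steps not exceeding $x$, and put $\eta(x)=\xi(x)-J(x)\in\Z_o$.

Choose a $k$-element set $K\subseteq\Z_o$ that contains $\eta(x)$ for every step $x$. There is a map $\psi\colon\Z_o\to\Z_k$ such that $\psi(u+1)-\psi(u)$ is $1$ for $u\in K$ and $0$ otherwise. Give $x$ the colour $\psi(\eta(x))+J(x)\in\Z_k$.

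Let $xy$ be an edge with $x<y$, and put $D=J(y)-J(x)$. By~\eqref{e:incl}, its span is $e\delta$, where either $1\le e\le D$, or $x$ is a step and $e=D+1$. Also $\eta(y)=\eta(x)+e-D$. In the first case the colours differ by an integer in $[e,D]\subseteq[1,k-1]$. In the second case they differ by $D+1$, and $D+1\le k-1$ because $J(x)\ge1$.

So the colouring is proper. Some colour class has at least $\alpha+1$ vertices, a contradiction.
\end{proof}

\section{Tropical rank and the Nachtigall expansion}\label{s:N}

Here we prove (L) for $t\ge\Theta$ and show that $\Theta$ cannot be lowered.

Fix a selected cycle $Z$ of length $g=\gamma h$, with consecutive nodes $z_k$, $k\in\Z_g$, and suppose that $\mathcal W^t_Z(i,j)\neq\emptyset$. A walk $P$ from $i$ to $z_k$ has \emph{phase} $l(P)-k\in\Z_g$. A walk $Q$ from $z_k$ to $j$ has phase $l(Q)+k$. An \emph{optimal pair} is a pair $(P,Q)$ of greatest total weight among those whose phases add up to $t$.

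Every walk in $\mathcal W^t_Z(i,j)$ splits into a pair whose phases add up to $t$. Conversely, if such a pair has $l(P)+l(Q)\le t$, then $t-l(P)-l(Q)$ steps along $Z$ lead from the end of $P$ to the start of $Q$. This gives a walk of length exactly $t$ and of the same weight. So we need a short optimal pair.

\subsection{A bound of Kim type}

\begin{proposition}\label{p:kim}
Some optimal pair satisfies
\[
l(P)+l(Q)\le\gamma\DM(h,\rho)+e_i+e'_j+2 .
\]
\end{proposition}

\begin{proof}
Define the \emph{value} of a walk $W$ as $(p(W),-l(W))$, ordered lexicographically. Let $\varphi(s)$ be the best value of a walk of phase $s$ from $i$ to $Z$, and define $\varphi'(s)$ likewise for walks from $Z$ to $j$.

Take an optimal pair $(P,Q)$ of least total length. Let $m$ and $k$ be the numbers of phases at which $\varphi$ is respectively greater than, and equal to, the value of $P$. Define $m'$ and $k'$ from $\varphi'$ and $Q$. The phase of $P$ is among those counted by $k$, and similarly for $Q$.

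The phases of walks from $i$ to $Z$ lie in one coset of $\gamma\Z_g$, which has $h$ elements. If $\varphi(s)$ and $\varphi'(t-s)$ are at least the values of $P$ and $Q$ respectively, then neither inequality is strict. Therefore
\begin{equation}\label{e:pigeon}
m+m'+\max(k,k')\le h .
\end{equation}

Put $a=l(P)$, and prolong $P$ by $g-1$ arcs of $Z$ to a walk $P'=v_0\dots v_{a+g-1}$. Consider its shortcuts for $\cZ=\emptyset$. Every shortcut $x<y$ has $x\le a$, because the chords of $Z$ have negative weight.

Let $c$ be the first minimal type met from $i$. From the positions of type $c$, discard every $y>a$ such that $(a,y)$ is a shortcut and the phase of $v_0\dots v_{a-1}v_y$ is counted by $k$. These phases differ from one another and from that of $P$, so at most $k-1$ positions are discarded. Let $G$ be the graph of shortcuts on the remaining positions of type $c$.

Apply a nonempty chain of $G$ to $P'$. Stop the resulting walk at $v_a$ or at the end of the last shortcut, whichever comes later. This gives a walk to $Z$ of weight at least $p(P)$, whose phase is that of $P$ minus the span of the chain. It is shorter than $P$, unless the chain is a single shortcut $(a,y)$. In that case it has length $a$, and $y$ was not discarded. In both cases its phase is counted by $m$.

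Thus no nonempty chain has span $0$, and $|\Sigma(G)|\le m+1$. By Lemmas~\ref{l:exchange} and~\ref{l:count}, $P'$ has at most $(m+1)\rho+k-1$ positions of type $c$. Hence
\[
l(P)+g-1\le\gamma\big((m+1)\rho+k-1\big)+e_i .
\]
Reversing all arcs gives the same inequality for $Q$, with $m'$, $k'$ and $e'_j$. Put $K=\max(k,k')$. By~\eqref{e:pigeon},
\[
(m+m'+2)\rho+k+k'-2\le(h+1)\rho-(K-1)(\rho-2)\le(h+1)\rho,
\]
where for $\rho=1$ we use $K\le h\le\rho$. Adding the two inequalities finishes the proof, since $\DM(h,\rho)=(h+1)\rho-2h$.
\end{proof}

\subsection{Critical cycles of maximal length}

It remains to replace $\DM(h,\rho)$ by $\wiel(\rho)$ when $h=\rho\ge3$. We first treat walks that end on the cycle.

\begin{lemma}\label{l:ham}
Let $M=(m_{uv})$ be a square matrix with nonpositive entries and tropical rank at most $h$, where $h\ge3$. Let $Z$ be a cycle of length $h$ with arcs of weight $0$, and suppose that all other arcs between its nodes have negative weight. Let $i$ be a node with no incoming arc. For every walk from $i$ to $Z$ there is one with the same phase, at least the same weight, and length at most $\wiel(h)+1=h^2-2h+3$.
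\end{lemma}

\begin{proof}
A \emph{detour} is either a chord of $Z$, loops included, or a walk $z_avz_b$ with $v\notin Z$. Closing it along $Z$ gives a cycle, whose length $\ell$ we call its \emph{size}. We have $\ell\le h+1$. Equality holds only for the detours $z_{k-1}vz_k$, which we call \emph{long}.

A \emph{plan} consists of an arc $(i,z_k)$ and a multiset of detours. Its weight is the total weight of these, and its phase is $1-k+\sum\ell\in\Z_h$. By Lemma~\ref{l:exchange} with $\gamma=1$ and $\cZ=Z$, every arc can be replaced by a proper bridge without loss of weight. So every walk from $i$ to $Z$ yields a plan of the same phase and at least the same weight. Call a plan \emph{optimal} if it is heaviest for the given phase.

In an optimal plan, any detours whose sizes sum to $0$ modulo $h$ have total weight $0$. They include no chord and can be deleted. Call the plan \emph{reduced} if no such deletion is possible. A reduced plan has $n\le h-1$ detours, none of size $h$. If $n=h-1$, all sizes are congruent: if $\ell_1\not\equiv\ell_2$, then $\ell_2,\ell_1,\ell_1+\ell_2,\dots,\ell_1+\dots+\ell_n$ would be $h$ distinct nonzero residues. Finally, detours of congruent sizes in an optimal plan have equal weights, so either can replace the other.

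We need one consequence of the rank condition. Let $u,v\notin Z$ and let $w=m_{uz_k}+m_{z_{k-1}v}$ be finite. The walk $uz_k\dots z_{k-1}v$ defines a permutation of weight $w$ in the singular submatrix with rows $Z\cup\{u\}$ and columns $Z\cup\{v\}$. Another permutation has weight at least $w$, so one of the following holds.
\begin{itemize}
\item[(a)] $m_{uv}\ge w$.
\item[(b)] $m_{uz_b}+m_{z_{b-1}v}\ge w$ for some $b\ne k$.
\item[(c)] Two arcs $(u,z_b)$, $(z_a,v)$ and a nonempty set of chords have total weight at least $w$, and the sizes of the chords sum to $b-a-1$ modulo $h$.
\end{itemize}
The congruence in (c) follows by summing $1+x-y$ over the arcs $(z_x,z_y)$ of the permutation.

\emph{Step 1: long detours.} Take a reduced optimal plan with the fewest long detours. Suppose that it has at least two. Make them all copies of one detour $z_{k-1}vz_k$, and apply the alternative with $u=v$.

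In case (b), two copies can be replaced by $z_{k-1}vz_b$ and $z_{b-1}vz_k$, which are not long. In case (c), one copy can be replaced by $z_avz_b$ and the chords. Here $z_avz_b$ is not long, since otherwise the sizes of the chords would sum to $0$ in an optimal plan. After reduction, both cases contradict our choice.

So (a) holds, and all long detours but one can be replaced by loops at $v$. We count each such loop as a detour of size $1$. Thus at most one detour has size $h+1$.

\emph{Step 2: building the walk.} This step applies to the plan just obtained, and to every reduced optimal plan without long detours.

Number $Z$ so that the first arc enters $z_0$. Move along $Z$, and run through the cycle of each detour on reaching its first node. Take any loops from Step~1 at $v$. Stop at the end of the last detour $\Gamma$, without closing its cycle. If $\Gamma$ starts at $z_a$, where $0\le a<h$, the walk has length
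\[
L=1+a+l(\Gamma)+\textstyle\sum'\ell\ \le\ h+2+\sum'\ell ,
\]
where $\sum'$ omits $\Gamma$. If $n\le1$, then $L\le h+2\le h^2-2h+3$.

Let $2\le n\le h-2$, so that $h\ge4$. Without a long detour, $L\le h+2+(h-3)(h-1)$. With one, no detour has size $h-1$, so $L\le h+2+(h+1)+(h-4)(h-2)$. Both numbers are at most $h^2-2h+3$.

Let $n=h-1$. If all detours were long, then $L\le h+2+(h-2)\le h^2-2h+3$. Otherwise make them all copies of one detour $\Gamma$ that is not long, choosing a chord if there is one. Then
\[
L\le1+a+l(\Gamma)+(h-2)\ell\le h^2-2h+4 .
\]
We are done unless $a=\ell=h-1$ and $l(\Gamma)=2$, that is, $\Gamma=z_{h-1}vz_2$.

\emph{Step 3: the remaining case.} Now the walk begins with $iz_0\dots z_{h-1}v$. Apply the alternative with $u=i$ and $k=0$. In case (a), the arc $(i,v)$ shortens the walk by $h$.

Otherwise, put $a=b-1$ in case (b). We obtain an optimal plan consisting of $(i,z_b)$, the detour $z_avz_2$, the chords in case (c), and $h-2$ copies of $\Gamma$. If $z_avz_2$ is long, delete it together with one copy of $\Gamma$. Then reduce the plan, which now has no long detour.

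In case (b), the $h-1$ sizes were not all congruent, so at most $h-2$ detours remain. In case (c), a chord remains. Either way, Step~2 gives the required walk.
\end{proof}

\begin{proposition}\label{p:sch}
If $h=\rho\ge3$, then some optimal pair satisfies
\[
l(P)+l(Q)\le\gamma\wiel(h)+e_i+e'_j+2 .
\]
\end{proposition}

\begin{proof}
Take a heaviest walk in $\mathcal W^t_Z(i,j)$ and insert a copy of $Z$. By Lemma~\ref{l:exchange} with $\cZ=Z$, its last arc of minimal type can be replaced by a proper bridge without loss of weight. Splitting at the last inner node of that bridge gives an optimal pair with $l(Q)=e'_j+1$.

Let $u\in N_c$ be the node of $P$ reached after $e_i$ arcs, so that $c$ is minimal. Prolong $P$ along $Z$ so that it ends in $N_{c+1}$. This changes neither its phase nor its weight.

Define $M$ on $N_{c+1}\cup\{*\}$ as follows. On $N_{c+1}$ it agrees with $A^\gamma$, its row $*$ is row $u$ of $A_c$, and its column $*$ is $-\infty$. Apart from that column, $M$ is a product with right factor $A_c$. The tropical rank of a product is at most that of each factor \cite[Theorem~9.4]{AGG}, so $M$ has tropical rank at most $h$.

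The cycle $Z$ induces a cycle of length $h$ in $\digr(M)$. A chord of weight $0$ would give a critical closed walk of $A$ that meets $Z$ and is shorter than $Z$. So Lemma~\ref{l:ham} applies to $M$ and the node $*$. It replaces the part of $P$ after $u$ by a walk of length at most $1+\gamma\wiel(h)$ in $\digr(A)$, preserving the phase and not decreasing the weight.
\end{proof}

\subsection{The bound and its sharpness}

\begin{theorem}\label{th:N}
Let $A$ be irreducible with tropical rank $r$ and cyclicity $\gamma$, and let $\hat g$ be the largest girth of a component of $\crit(A)$. With $\kappa$ as in~\eqref{e:main}, each of the following numbers is an upper bound on $T_{1,\nacht}(A)$:
\begin{itemize}
\item[\rm(i)] $\wiel(r)+2$;
\item[\rm(ii)] $\DM(\hat g,r)+2$;
\item[\rm(iii)] $\sch(\gamma,r)+\kappa$;
\item[\rm(iv)] $\kim(\gamma,\hat g,r)+\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
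Let $t\ge\Theta$. By Lemma~\ref{l:arith} and Propositions~\ref{p:kim} and~\ref{p:sch}, the greatest weight in every nonempty $\mathcal W^t_Z(i,j)$ is attained by a walk of length $t$. Proposition~\ref{p:csr} now gives (L), and it also gives (U) for $\digr=\crit(A)$. This proves (iii) and (iv).

The arguments used only the block form of $A$, so they remain valid with $1$ in place of $\gamma$. This proves (i) and (ii).
\end{proof}

\begin{theorem}\label{th:sharp}
Let $\gamma\ge1$, $r\ge2\gamma$ and $q=\lfloor r/\gamma\rfloor$. Let $h$ be coprime to $q$, with $1\le h<q$. There is an irreducible matrix with cyclicity $\gamma$, tropical rank $r$ and $\hat g=\gamma h$ for which $T_{1,\nacht}=\kim(\gamma,\hat g,r)+\kappa$. For $h=q-1$ this number equals $\sch(\gamma,r)+\kappa$.
\end{theorem}

\begin{proof}
Let $D$ be the cycle $1\to2\to\dots\to q\to1$ with the extra arc $(h,1)$. Its walks from $h+1$ to $q$ have the lengths $q-h-1$ and $2q-h-1+xq+yh$, where $x,y\ge0$. The integer $qh-q-h$ is not of the form $xq+yh$, while all larger integers are. So the length $\DM(h,q)-1$ does not occur, and all larger lengths do.

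We use three matrices indexed by $0,\dots,q$, whose unlisted entries are $-\infty$.
\begin{itemize}
\item $U$ has $0$ at the arcs of $D$ and at $(0,h+1)$, and $-1$ at $(q,0)$ and $(0,0)$.
\item $I$ is the tropical identity matrix.
\item $J$ has $0$ at $(k,k)$ for $k\ge1$, $-1$ at $(0,1)$ and $(1,0)$, and $-2$ at $(0,0)$.
\end{itemize}
The ranks of $I$ and $J$ are $q+1$ and $q$. Up to the order of rows and columns, $U$ is the direct sum of an identity matrix of order $q-2$ and the block
\[
\begin{pmatrix}-1&-\infty&0\\ -\infty&0&0\\ -1&0&-\infty\end{pmatrix}
\]
with rows $0,h,q$ and columns $0,1,h+1$. Both finite permutations of this block have weight $-1$, so $U$ has tropical rank $q$.

Put $s=r\bmod\gamma$. Let $A$ have the nodes $(k,c)$, with $0\le k\le q$ and $c\in\Z_\gamma$. Its blocks $A_0,\dots,A_{\gamma-1}$ are $U$, then $\gamma-1-s$ copies of $J$, then $s$ copies of $I$. This matrix is irreducible, with cyclicity $\gamma$, tropical rank $r$ and $\lambda(A)=0$. Its critical cycles correspond to the two cycles of $D$, so $\hat g=\gamma h$.

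If $s\le\gamma-2$, take $i=(0,\gamma-s)$ and $j=(0,1)$. If $s=\gamma-1$, take $i=(0,1)$ and $j=(0,0)$. A walk from $i$ to $j$ with $n\ge2$ arcs of type $0$ has weight at most $-1$. Weight $-1$ is possible exactly when $D$ has a walk of length $n-2$ from $h+1$ to $q$.

In both cases, $n=\DM(h,q)+1$ corresponds to the length $t=\kim(\gamma,\hat g,r)+\kappa-1$. Thus $(A^t)_{ij}<-1$. Increasing $n$ by a large multiple of $h$ shows that $(CS^tR)_{ij}\ge-1$. Hence~\eqref{e:weak} fails at $t$, whatever $B$ is.
\end{proof}

\section{Bounds for $T_1(A,B)$ in the other two schemes}

For these schemes the remaining task is (U). We prove it with the tropical rank for the Hartmann-Arguelles scheme, and with the dimension for the Cycle Threshold scheme.

\subsection{The Hartmann-Arguelles expansion}

The \emph{level} $\lv(u)$ of a node $u$ is the greatest weight of an arc incident with it. The nodes of level $0$ are the critical nodes. Nodes of $\digr^{ha}$ have level at least $\mu^{ha}$, and all other nodes have level at most $\mu^{ha}$. If $u\in\digr^{ha}$, then its component in $\cT^{ha}(\lv(u))$ contains a critical node.

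Fix $v\in\digr^{ha}$ of level $\mu<0$, and put
\[
\theta(u)=\max(\lv(u),\mu),\qquad a'_{uu'}=a_{uu'}-\theta(u')\le0 .
\]
Write $p'$ for weights in $A'=(a'_{uu'})$. Since $A'$ is a column scaling of $A$, its blocks still have tropical ranks $r_c$. The entries between critical nodes are unchanged.

\begin{lemma}\label{l:tour}
For some $N\ge1$, there is a closed walk $Y$ through $v$ that meets $N$ distinct selected cycles and has $p'(Y)\ge N\mu$.
\end{lemma}

\begin{proof}
Let $u\in\digr^{ha}$ have level at least $\mu$. If $u$ is not critical, walk in $\cT^{ha}(\lv(u))$ towards a critical node until the level first rises, and repeat. We reach a critical node by a walk in which each arc has weight equal to the level of its tail. Call this an \emph{ascent} from $u$. Its $p'$-weight telescopes to $\lv(u)$. By max-balancing, one can return from its end to $u$ along arcs of weight at least $\lv(u)$.

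Call a walk between critical nodes a \emph{link} if its $p'$-weight is at least $\mu$. Fix an ascent from $v$, and consider the critical components that can be reached from its end by successive links. Let $X$ be the set of nodes reachable from these components by walks of $p'$-weight $0$. We claim that $v\in X$.

Suppose not. The return walk to $v$ leaves $X$, so a heaviest arc $(u,u')$ leaving $X$ has weight $\nu=a_{uu'}\ge\mu$. If $\lv(u')=\nu$, then $a'_{uu'}=0$ and $u'\in X$, which is false. So $\lv(u')>\nu$, and $u'$ has an ascent.

Concatenate a walk of $p'$-weight $0$ to $u$, the arc $(u,u')$ and this ascent. We get a link of $p'$-weight $\nu$, so the ascent ends in $X$. The return walk to $u'$ then leaves $X$ by an arc heavier than $\nu$. This contradiction proves the claim.

Now follow the ascent from $v$, then as few links as possible, then a walk of $p'$-weight $0$ back to $v$. If $N-1$ links are used, they join $N$ distinct critical components. Inside each of these we can move, and visit its selected cycle, at no cost.
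\end{proof}

\begin{theorem}\label{th:HA}
All four bounds of Theorem~\ref{th:N} hold for $T_{1,\harg}(A)$. The matrices of Theorem~\ref{th:sharp} have $T_{1,\harg}=\Theta$.
\end{theorem}

\begin{proof}
We prove (U) for $t\ge\Theta$. As before, (i) and (ii) follow by using $1$ in place of $\gamma$. Sharpness then follows from the proof of Theorem~\ref{th:sharp}.

Let $W$ be a walk of length $t$ from $i$ to $j$ that meets $\digr^{ha}$. The highest level $\mu$ on $W$ is attained at a node $v\in\digr^{ha}$. By Proposition~\ref{p:csr} we may assume $\mu<0$. Then $p(W)=p'(W)+t\mu$.

Take $Y$ and the selected cycles $Z_1,\dots,Z_N$ from Lemma~\ref{l:tour}. Let $\cZ$ be their union, and put
\[
h_k=l(Z_k)/\gamma,\qquad h=\min_kh_k,\qquad g=\gamma h,\qquad H=\sum_kh_k .
\]
Thus $Nh\le H\le\rho$. Consider the walks $V$ from $i$ to $j$ that meet some $Z_k$ of length $g$ and satisfy
\[
l(V)\equiv t\pmod g,\qquad p'(V)\ge p'(W)+hN\mu .
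\]
Inserting $h$ copies of $Y$ into $W$ gives one. Choose $V$ with the fewest occurrences of nodes outside $\cZ$. Subject to this, let it have the fewest \emph{outer} arcs, meaning arcs with both ends outside $\cZ$. By Proposition~\ref{p:csr} it suffices to show that $p(V)\ge p(W)$.

\emph{Step 1: stretches.} A \emph{stretch} is a maximal run of consecutive nodes of $V$ outside $\cZ$. The walk begins and ends with a stretch. We claim that at most $h_k$ stretches are followed by an entry into $Z_k$.

The subwalk between two consecutive such entries can be replaced by a path along $Z_k$. This does not lower the $p'$-weight, and it removes a node outside $\cZ$. If $h_k=h$, the zero-sum principle and the choice of $V$ leave at most $h-1$ such subwalks. If $h_k>h$, we must spare at most one subwalk to keep a visit to a cycle of length $g$. So there are at most $h\le h_k-1$ subwalks.

This proves the claim. Apart from the first and the last, there are therefore at most $H-1$ stretches.

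\emph{Step 2: outer arcs.} Split $V=V_1V_2$ at a visit to some $Z_k$ of length $g$. In $V_1$, mark the outer arcs of the first minimal type met from $i$. In $V_2$, mark the outer arcs of the last minimal type met before $j$. Let $G_1$ and $G_2$ be the graphs of shortcuts on the two sets of marked positions, taken with respect to $A'$, $\cZ$ and $g$.

By the choice of $V$, an outer arc is heavier in $A'$ than every proper bridge with the same ends. By Lemma~\ref{l:exchange}, any $\rho-H+1$ vertices of $G_1$, or of $G_2$, therefore contain an edge.

Each shortcut removes a node outside $\cZ$ and adds none. So the spans of a chain of $G_1$ and a chain of $G_2$ sum to $0$ only if both chains are empty. Hence the subsets $\Sigma(G_1)$ and $-\Sigma(G_2)$ of $\gamma\Z_g$ meet only in $0$, and their sizes sum to at most $h+1$. By Lemma~\ref{l:count}, at most $(h+1)(\rho-H)$ arcs are marked.

\emph{Step 3: weights.} A stretch with $n$ marked arcs has at most $\gamma(n+1)$ nodes. If it is the first stretch, it has at most $\gamma n+e_i$ nodes after the initial one. If it is the last, it has at most $\gamma n+e'_j+1$ nodes. Since $\theta=0$ on $\cZ$ and $\theta\ge\mu$ elsewhere, we get $p(V)\ge p'(W)+E\mu$, where
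\[
E=hN+\gamma\big((h+1)(\rho-H)+H-1\big)+e_i+e'_j+1 .
\]
Using $H\ge Nh$, $N\ge1$ and $h-1\le\gamma(h-1)$, we find
\begin{align*}
E&\le h+\gamma\big((h+1)\rho-h^2-1\big)+e_i+e'_j+1\\
 &\le\gamma\big(\DM(h,\rho)-(h-1)(h-2)\big)+e_i+e'_j+2 .
\end{align*}
The last bracket is at most $\DM(h,\rho)$, and for $h=\rho$ it equals $2h-2\le\wiel(h)$. So it is at most $\tau(h,\rho)$, and $E\le t$ by~\eqref{e:local}. Therefore $p(V)\ge p'(W)+t\mu=p(W)$.
\end{proof}

\begin{example}\label{ex:HA}
In this scheme the constant $2$ is needed even for the factor rank. Let
\[
A=\begin{pmatrix}0&-1&-\infty\\-1&-1&-1\\-\infty&-1&-1\end{pmatrix}=xx^{T}\oplus yy^{T},
\]
where $x=(0,-1,-\infty)^T$ and $y=(-\infty,-\frac12,-\frac12)^T$. This matrix is max-balanced and has $f=2$ and $\digr^{ha}=\digr(A)$. Since $(A^3)_{33}=-3$ and $(CS^3R)_{33}=-4$, we get $T_{1,\harg}(A)=4=\beta(f)+2$.
\end{example}

\subsection{The Cycle Threshold expansion}

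Here no bound in terms of rank is possible.

\begin{example}
For $d\ge2$, let $a_{kl}=0$ and $a_{kd}=a_{dk}=-d/2$ for all $k,l<d$, and let $a_{dd}=-1$. The factor rank is $2$. Every cycle through node $d$ has mean at most $-1$, and the Hamiltonian cycles have mean $-1$. So every nonempty $\cT^{ct}(\mu)$ is strongly connected, and all entries of $B$ are $-\infty$. Since $(A^t)_{dd}\ge-t$ and $(CS^tR)_{dd}=-d$, we get $T_{1,\ct}(A)\ge d$.
\end{example}

In terms of the dimension, however, this scheme obeys the same bounds as the other two. The proof removes only whole cycles of a fixed decomposition, so that their means stay under control.

\begin{theorem}\label{th:CT}
Every irreducible $A\in\Rmax^{d\times d}$ satisfies
\[
T_{1,\ct}(A)\le\min\big(\sch(\gamma,d),\kim(\gamma,\hat g,d)\big).
\]
\end{theorem}

\begin{proof}
Let $t\ge\beta(d)$. Statement (L) holds because $T_{1,\nacht}(A)\le\beta(d)$ by \cite[Theorem~3.2]{KMNS}. To prove (U), let $W$ be a walk of length $t$ from $i$ to $j$ that meets $\digr^{ct}$. Decompose $W$ into a path $P$ and cycles.

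Let $\mu$ be the largest of $\mu^{ct}$, the means of these cycles, and the least cycle mean of $A$. Then $W$ meets a component of $\cT^{ct}(\mu)$ that contains a selected cycle $Z$. For $\mu=\mu^{ct}$ this is our assumption. For $\mu>\mu^{ct}$, the walk meets $\cT^{ct}(\mu)$, and every component of that graph contains a selected cycle. Put $l(Z)=g=\gamma h$.

Let $q$ be the least size of a cyclic class. Let $N_c$ be the first class of size $q$ reached from $i$, after $e<\gamma$ arcs. If $q=\lfloor d/\gamma\rfloor$, then $e\le d\bmod\gamma$. So~\eqref{e:tau} gives $t\ge\gamma\tau(h,q)+e$ in all cases. If $h=q$, then $N_c\subseteq Z$, so $W$ meets $Z$ and Proposition~\ref{p:csr} applies. We may thus assume that $h<q$ and $t\ge\gamma\DM(h,q)+e$.

Add to the decomposition $h$ copies of every cycle of mean at least $\mu$ in the above component, and one distinguished copy of $Z$. Call two members of this family adjacent if they share a node. The family is connected, and its total length is congruent to $t$ modulo $g$. Let $\mathcal F$ be a minimal subfamily that has these two properties and contains $P$ and the distinguished $Z$.

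We claim that every node lies on at most $h+1$ members of $\mathcal F$. Suppose that the members through some node form a set $\mathcal K$ with $|\mathcal K|\ge h+2$. They are pairwise adjacent, so a shortest path from $P$ to $Z$ in the adjacency graph contains at most two of them. If it contains none, add a shortest path from it to $\mathcal K$. We obtain a tree containing $P$, $Z$, and one or two members of $\mathcal K$.

Attach $h$ further members of $\mathcal K$ directly to one of those, and extend the result to a spanning tree. The $h$ branches rooted at the attached members are disjoint and avoid $P$ and $Z$. Deleting any of them leaves the family connected. By the zero-sum principle, some of them have total length divisible by $g$. This contradicts minimality and proves the claim.

Let $L$ be the total length of $\mathcal F$ without the distinguished $Z$, and let $P$ have $n$ nodes in $N_c$. Then $l(P)\le\gamma n+e-1$. Counting incidences with $N_c$ gives
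\[
n+\frac{L-l(P)}{\gamma}+h\le(h+1)q .
\]
Hence $L\le\gamma\DM(h,q)+e+g-1<t+g$. Since $L\equiv t\pmod g$, we get $L\le t$.

Being connected, $\mathcal F$ can be arranged into a walk $V\in\mathcal W^t_Z(i,j)$. Apart from $Z$, which has weight $0$, it arises from $W$ by deleting cycles of mean at most $\mu$ and adding cycles of mean at least $\mu$. As $\mu\le0$,
\[
(CS^tR)_{ij}\ge p(V)\ge p(W)+\mu(L-t)\ge p(W).\qedhere
\]
\end{proof}

\section{A rank bound for $T_2(A,B)$}

The bounds on $T_2$ in \cite[Theorem~6.3]{KMNS} involve the length of a longest path in $\digr(B)$, which can grow with $d$ at fixed rank. We finish by replacing it with $r$. In this section $A$ is not assumed to be max-balanced, and minima and maxima range over finite entries.

\begin{theorem}\label{th:T2}
Let $A$ be irreducible with tropical rank $r$, and let $B$ be given by the Nachtigall or the Hartmann-Arguelles scheme. Then $T(A)\le\max(\Theta,T_2(A,B))$. If $\lambda(B)=-\infty$, then $T_2(A,B)\le r+1$. Otherwise
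\[
T_2(A,B)\le\left\lceil\frac{(\Theta+\hat g-1)(\lambda(A)-\min a_{ij})+r(\max b_{ij}-\lambda(B))}{\lambda(A)-\lambda(B)}\right\rceil .
\]
\end{theorem}

\begin{proof}
The first claim follows from~\eqref{e:main}. The tropical rank of $B$ is at most $r$. If $\digr(B)$ is acyclic, a walk of length $r+1$ would give a triangular submatrix of order $r+1$ with finite diagonal. So all entries of $B^{r+1}$ are $-\infty$.

Otherwise, normalize so that $\lambda(A)=0$, and let $(B^t)_{uv}$ be finite. Subtract $\lambda(B)$ from the entries of $B$, and apply Lemma~\ref{l:exchange} with $\gamma=1$ and $\cZ=\emptyset$. It shortens every walk to at most $r$ arcs without loss of weight. Hence
\[
(B^t)_{uv}\le t\lambda(B)+r(\max b_{ij}-\lambda(B)).
\]
Let $Z$ be a selected cycle. By irreducibility, we can insert $l(Z)$ copies of a closed walk meeting $Z$ into a walk of length $t$ from $u$ to $v$. So $\mathcal W^t_Z(u,v)$ is nonempty. By the proof of Theorem~\ref{th:N}, it contains a walk whose length lies between $\Theta$ and $\Theta+l(Z)-1$. Therefore $(CS^tR)_{uv}\ge(\Theta+\hat g-1)\min a_{ij}$. Comparing the two estimates gives the result.
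\end{proof}

\end{document}
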